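\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\de}{\Delta}
\newcommand{\vfi}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\That}{\hat{T}}
\newcommand{\nabh}{\hat{\nabla}}
\newcommand{\lah}{\hat{\Lambda}}
\newcommand{\vfih}{\hat{\varphi}}
\newcommand{\sih}{\hat{\sigma}}
\newcommand{\alh}{\hat{\alpha}}
\newcommand{\dehop}{\hat{\Delta}^{\mathrm{op}}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\Jt}{\tilde{J}}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\nabt}{\tilde{\nabla}}
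\newcommand{\lat}{\tilde{\Lambda}}
\newcommand{\tet}{\tilde{\theta}}
\newcommand{\sit}{\tilde{\sigma}}
\newcommand{\Jte}{J_\theta}
\newcommand{\late}{\Lambda_\theta}
\newcommand{\Nte}{\mathcal{N}_\theta}
\newcommand{\Nfih}{\mathcal{N}_{\hat{\varphi}}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem*{maintheorem}{Theorem (Vaes)}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the unitary implementation theorem for locally compact quantum groups\par}
\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent Vaes proved that an action of a locally compact quantum group on a von Neumann algebra is always implemented by a canonical unitary corepresentation. We give a short proof of this theorem in full generality. The corepresentation identity is read off from the commutation rule between left and right bounded vectors of the crossed product. We need neither the biduality theorem, nor relatively invariant weights, nor cocycle perturbations. The fixed points of the dual action and the GNS-construction of the dual weight are obtained along the way. We also give a short proof of Vaes' characterization of integrable actions by the basic construction.
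\end{abstract}

\section*{Introduction}

When a locally compact group acts on a von Neumann algebra in standard form, the action is implemented by a canonical unitary representation. This result of Haagerup \cite{H1} was extended by Vaes \cite{V} to the locally compact quantum groups of \cite{KV1,KV2}. With the notations recalled below, his result \cite[3.7, 3.10, 3.12, 4.1 and 4.4]{V} reads as follows.

\begin{maintheorem}
Let $\al$ be an action of a locally compact quantum group $(M,\de)$ on a von Neumann algebra $N$, and let $\te$ be an n.s.f.\ weight on $N$ with GNS-construction $(K,\io,\late)$.
\begin{enumerate}
\item The dual weight $\tet$ on the crossed product has a GNS-construction $(H \ot K,\io,\lat)$, where $\lat$ is the closure of the linear map given by
$$(a \ot 1)\al(x) \mapsto \lah(a) \ot \late(x) \qquad (a \in \Nfih,\ x \in \Nte).$$
\item Let $\Jt$ be the modular conjugation of $\tet$. The unitary $U = \Jt(\Jh \ot \Jte)$ belongs to $M \ot B(K)$ and satisfies
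\begin{gather*}
\al(x) = U(1 \ot x)U^* \quad (x \in N), \qquad U(\Jh \ot \Jte) = (\Jh \ot \Jte)U^*, \\
(\de \ot \io)(U) = U_{23}U_{13}.
\end{gather*}
\item Up to the canonical identification of standard forms, $U$ does not depend on $\te$.
\end{enumerate}
\end{maintheorem}

The hard part is the formula for $(\de \ot \io)(U)$, and in \cite{V} it is reached indirectly. Following Enock and Schwartz \cite{ES}, one first constructs a corepresentation for actions admitting a $\delta^{-1}$-invariant weight and proves the biduality theorem \cite[2.4--2.7]{V}. Next one identifies this corepresentation with $U$, and computes how $U$ reacts to a change of weight and to a cocycle perturbation \cite[4.1--4.3]{V}. Finally one carries the formula from the bidual action back to $\al$. Enock's extension to measured quantum groupoids \cite{E} builds on the same strategy. The characterizations of $U$ by the positive cone, due to Daws, Skalski and Viselter \cite{DSV} in the discrete case and to Krajczok \cite{Kr} in general, take Vaes' theorem as their starting point.

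Two observations make this whole detour unnecessary. The first concerns the identity $z\Jt\lat(w) = \Jt w \Jt \lat(z)$, which holds for any n.s.f.\ weight. Written out for two elements of the form $(a \ot 1)\al(x)$, it says that $U$ is a corepresentation (theorem~\ref{corep}). The second is that we need not know in advance that the dual action has fixed point algebra $\al(N)$, which is the other place where biduality enters in \cite{V}. We start from a weight on the possibly larger fixed point algebra, and Tomita's theorem then shows that this algebra was $\al(N)$ after all (corollary~\ref{fixed}). To the best of our knowledge both arguments are new.

The remaining ideas are not ours. The definition of $U$, the auxiliary weight of section~\ref{sec1} and the core for its Tomita operator come from \cite[3.2--3.6 and 3.11]{V}. Proposition~\ref{modular} treats \cite[3.7 and 3.12]{V} together, by the method of the latter. Section~\ref{sec4} uses two standard devices, the uniqueness theorem of Pedersen and Takesaki and Connes' $2 \times 2$ matrix trick. We prove all these steps, and we quote no result about actions or crossed products.

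The unitary $U$ is constructed, with all the properties in part~2, in sections~\ref{sec1}--\ref{sec3}. Section~\ref{sec4} identifies the auxiliary weight with $\tet$ and proves part~3, which completes the proof of the theorem. Section~\ref{sec5} is a supplement: it derives the central result \cite[5.3]{V} of the second half of Vaes' paper without spatial derivatives.

\section*{Definitions and notations}

Inner products are linear in the first variable, $\om_{\xi,\eta} = \langle \,\cdot\, \xi,\eta \rangle$, and $\Sigma$ is the flip. For a linear map from a subspace of a von Neumann algebra to a Hilbert space, the words \emph{closed} and \emph{core} refer to the $\sigma$-strong$^*$--norm topology. By convexity, a closed graph is also closed for the product of the $\sigma$-weak and the weak topology.

Let $\te$ be a normal, semifinite, faithful (n.s.f.)\ weight on $N$, with GNS-construction $(K,\io,\late)$. The map $\late$ is closed, with domain $\Nte = \{x \mid \te(x^*x) < \infty\}$. The closure $\Jte\nabla_\te^{1/2}$ of $\late(x) \mapsto \late(x^*)$ is called the Tomita operator, and $\sigma^\te$ is the modular group. We use the following facts from modular theory, see \cite{S,T}.

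\begin{itemize}
\item[(M1)] We have $\Jte N \Jte = N'$ and
\begin{equation}\label{leftright}
x \Jte \late(y) = \Jte y \Jte \late(x) \qquad (x,y \in \Nte).
\end{equation}
If $x \in \Nte$ and $q$ is entire for $\sigma^\te$, then $xq^* \in \Nte$ and $\late(xq^*) = \Jte \sigma^\te_{-i/2}(q) \Jte \late(x)$.
\item[(M2)] Let $\fA$ be a left Hilbert algebra, with left multiplication operators $\pi_\ell(\xi)$. Its left von Neumann algebra carries an n.s.f.\ weight whose GNS-map is the closure of $\pi_\ell(\xi) \mapsto \xi$, $\xi \in \fA$. The Tomita operator is the closure of the involution of $\fA$, and has $\fA^2$ as a core \cite[VI.1 and VII.2]{T}.
\item[(M3)] If $\te_1,\te_2$ are n.s.f.\ weights, $\te_2$ is $\sigma^{\te_1}$-invariant and $\te_2(z^*z) = \te_1(z^*z)$ for all $z \in \cN_{\te_1}$, then $\te_1 = \te_2$ \cite[5.9]{PT}.
\end{itemize}

We fix a locally compact quantum group $(M,\de)$. Its left Haar weight $\vfi$ has GNS-construction $(H,\io,\Lambda)$ and modular conjugation $J$. The left Haar weight $\vfih$ of the dual $(\Mh,\hat\de)$ has GNS-construction $(H,\io,\lah)$, Tomita operator $\That = \Jh\nabh^{1/2}$ and modular group $\sih$. We use the following facts from \cite{KV1,KV2}.

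\begin{itemize}
\item[(Q1)] The unitary $W \in M \ot \Mh$ is given by $(\om \ot \io)(W^*)\Lambda(m) = \Lambda((\om \ot \io)\de(m))$, and $\de(m) = W^*(1 \ot m)W$. Put $\lambda(\om) = (\om \ot \io)(W)$. Let $\cI$ consist of the $\om \in M_*$ for which a vector $\xi(\om)$ exists with $\om(m^*) = \langle \xi(\om),\Lambda(m) \rangle$ for all $m \in \cN_\vfi$. Then $\cI$ is dense in $M_*$ and $\lah$ is the closure of $\lambda(\om) \mapsto \xi(\om)$. With $m\om = \om(\,\cdot\, m)$, the definition gives $m\cI \subset \cI$ and
\begin{equation}\label{module}
\lah(\lambda(m\om)) = m \lah(\lambda(\om)) \qquad (m \in M,\ \om \in \cI).
\end{equation}
By Pontryagin duality, $\Lambda$ arises in the same way from $\lah$ and $\Sigma W^* \Sigma$.
\item[(Q2)] Conjugation by $\Jh$ and by $\nabh^{it}$ preserves $M$, and hence $M'$. The right Haar weight is $\psi(m) = \vfi(\Jh m \Jh)$, $m \in M^+$.
\item[(Q3)] The unitary $Y = (J \ot J)\Sigma W \Sigma(J \ot J) \in \Mh \ot M'$ satisfies $\dehop(a) = Y(1 \ot a)Y^*$ for $a \in \Mh$. Its slices $(\om \ot \io)(Y)$ are $\sigma$-weakly dense in $M'$.
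\item[(Q4)] For every von Neumann algebra $A$ and $X \in (\Mh \ot A)^+$ we have, by \cite[3.1]{KV2},
$$(\vfih \ot \io \ot \io)(\dehop \ot \io)(X) = 1 \ot (\vfih \ot \io)(X).$$
\end{itemize}

An \emph{action} of $(M,\de)$ on $N$ is an injective normal unital $*$-homomorphism $\al : N \to M \ot N$ with $(\io \ot \al)\al = (\de \ot \io)\al$. We fix one, and write
$$\Nt = (\al(N) \cup \Mh \ot \C)'' \subset B(H) \ot N$$
for the crossed product.

\section{A left Hilbert algebra for the crossed product}\label{sec1}

In this section we put $\Nt$ in standard form. For $z \in \Nt$ define $\alh(z) = Y_{12}(1 \ot z)Y_{12}^*$. By (Q3),
$$\alh(\al(x)) = 1 \ot \al(x), \qquad \alh(a \ot 1) = \dehop(a) \ot 1 \qquad (x \in N,\ a \in \Mh).$$
So $\alh$ is an action of $(\Mh,\dehop)$ on $\Nt$, the dual action. Again by (Q3), its fixed point algebra is
\begin{equation}\label{fix}
\Nt^{\alh} = \Nt \cap (M' \ot \C)' \subset M \ot N.
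\end{equation}
Put $E(z) = (\vfih \ot \io)\alh(z)$ for $z \in \Nt^+$. By (Q4) we have $\alh(E(z)) = 1 \ot E(z)$, so $E$ is a normal faithful operator valued weight from $\Nt$ to $\Nt^{\alh}$. It is semifinite, because $E(a^*a \ot 1) = \vfih(a^*a)1$ for $a \in \Nfih$.

For the moment we only know that $\al(N) \subset \Nt^{\alh}$. Take an isomorphic copy $N \subset P$ of this inclusion. Thus $P$ is a von Neumann algebra containing $N$, and $\al$ extends to a $*$-isomorphism
$$\al : P \to \Nt^{\alh}.$$
\emph{We let $\te$ be any n.s.f.\ weight on $P$}, with GNS-construction $(K,\io,\late)$. Then $N$ acts on $K$ as a subalgebra of $P$, and so $\Nt \subset B(H) \ot N$ acts on $H \ot K$. Corollary~\ref{fixed} will show that $P = N$.

The dual weight $\tet = \te \circ \al^{-1} \circ E$ is an n.s.f.\ weight on $\Nt$, see \cite{H2}. For $a,b \in \Nfih$ and $x,y \in \Nte$, the bimodule property of $E$ and polarization give
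$$\tet\bigl(\al(y^*)(b^*a \ot 1)\al(x)\bigr) = \vfih(b^*a)\,\te(y^*x).$$
Hence we can regard $H \ot K$ as a closed subspace of the GNS-space of $\tet$, in such a way that $\Lambda_{\tet}((a \ot 1)\al(x)) = \lah(a) \ot \late(x)$.

\begin{definition}
Let $\cD_0$ be the span of the elements $(a \ot 1)\al(x)$ with $a \in \Nfih$ and $x \in \Nte$. We write $\lat : \cD \to H \ot K$ for the closure of the restriction of $\Lambda_{\tet}$ to $\cD_0$.
\end{definition}

Since $\Lambda_{\tet}$ is closed, it extends $\lat$.

\begin{lemma}\label{ideal}
The space $\cD$ is a $\sigma$-weakly dense left ideal of $\Nt$, and $\lat(wz) = w\lat(z)$ for $w \in \Nt$ and $z \in \cD$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of $\lat$. The elements $w \in \Nt$ for which $(z,\zeta) \mapsto (wz,w\zeta)$ maps $G$ into $G$ form a $\sigma$-weakly closed algebra, which clearly contains $\Mh \ot \C$. We show that it contains $\al(N)$.

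Take $z = (\lambda(\om) \ot 1)\al(x)$ with $\om \in \cI$ and $x \in \Nte$. Such elements span a core for $\lat$. For every $X \in M \ot N$ we have
$$\Bigl( (\om \ot \io \ot \io)\bigl(W_{12}(\io \ot \al)(X)\bigr)\,\al(x),\ X\lat(z) \Bigr) \in G.$$
Indeed, for $X = m \ot y$ the first entry is $(\lambda(m\om) \ot 1)\al(yx)$, so that \eqref{module} applies. The general case follows by linearity and weak continuity in $X$. Now let $X = \al(y)$ with $y \in N$. Since
$$W_{12}(\io \ot \al)\al(y) = W_{12}(\de \ot \io)\al(y) = (1 \ot \al(y))W_{12},$$
we obtain $(\al(y)z,\al(y)\lat(z)) \in G$, as required. Finally, the left ideal $\cD$ is dense because $1$ lies in the $\sigma$-weak closure of $\cD_0$.
\end{proof}

Give $\fA = \lat(\cD \cap \cD^*)$ the $*$-algebra structure of $\cD \cap \cD^*$. By the lemma, left multiplication by $\lat(z)$ is the operator $z$. The involution is closable, being a restriction of the Tomita operator of $\tet$. The dense left ideal $\cD$ contains a net of positive contractions $h_j$ converging strongly to $1$. For $z \in \cD$ we have $h_j z \in \cD \cap \cD^*$, $h_j z \to z$ and $\lat(h_j z) \to \lat(z)$. So $\cD \cap \cD^*$ is a core for $\lat$, and $\fA$ and $\fA^2$ are dense in $H \ot K$. Thus $\fA$ is a left Hilbert algebra with left von Neumann algebra $\Nt$, and (M2) justifies the next definition.

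\begin{definition}
Let $\tet_0$ be the n.s.f.\ weight on $\Nt$ with $\cN_{\tet_0} = \cD$ and GNS-construction $(H \ot K,\io,\lat)$. We write $\Tt = \Jt\nabt^{1/2}$ for its Tomita operator and $\sit$ for its modular group.
\end{definition}

\begin{lemma}\label{core}
The vectors
$$[x,\eta,y] := \al(x^*)(\eta \ot \late(y)) \qquad (x,y \in \Nte,\ \eta \in D(\That))$$
span a core for $\Tt$, and $\Tt[x,\eta,y] = [y,\That\eta,x]$.
\end{lemma}

\begin{proof}
For $a \in \Nfih \cap \Nfih^*$ we have $[x,\lah(a),y] = \lat(\al(x^*)(a \ot 1)\al(y))$. This proves the formula for $\eta = \lah(a)$, and then for all $\eta$ because $\Tt$ is closed. By (M2) the vectors $\lat(w^*z)$ with $w,z \in \cD$ span a core. The corresponding point $(w^*\lat(z),z^*\lat(w))$ of the graph of $\Tt$ is separately continuous in $w$ and $z$ for the graph topology of $\lat$. So it suffices to take $w,z \in \cD_0$, and then $\lat(w^*z)$ is a sum of vectors $[x,\eta,y]$.
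\end{proof}

\section{The implementing unitary and the fixed points of the dual action}\label{sec2}

Lemma~\ref{core} tells us how $\Tt$ commutes with $\al(P)$ and with $M' \ot \C$. Lemma~\ref{polar} of the appendix passes this information on to the polar decomposition.

\begin{proposition}\label{modular}
For $p \in P$, $q \in M'$ and $t \in \R$ we have
\begin{alignat}{2}
\Jt\al(p)\Jt &= 1 \ot \Jte p \Jte, &\qquad \sit_t(\al(p)) &= \al(\sigma^\te_t(p)), \label{modP} \\
\Jt(q \ot 1)\Jt &= \Jh q \Jh \ot 1, &\qquad \nabt^{it}(q \ot 1)\nabt^{-it} &= \nabh^{it}q\nabh^{-it} \ot 1. \label{modM}
\end{alignat}
\end{proposition}

\begin{proof}
By \eqref{fix}, $\al(P)$ commutes with $\C \ot P'$ and with $M' \ot \C$. If $p$ is entire for $\sigma^\te$, then (M1) gives
$$\Tt\al(p)[x,\eta,y] = [y,\That\eta,xp^*] = (1 \ot \Jte\sigma^\te_{-i/2}(p)\Jte)\,\Tt[x,\eta,y].$$
By (Q2), $\mu_t = \Ad\nabh^{it}$ is an automorphism group of $M'$, and $\Jh M' \Jh = M'$. If $q$ is entire for $\mu$, then $\Jh\mu_{-i/2}(q)\Jh\,\That \subset \That q$, and so
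$$\Tt(q \ot 1)[x,\eta,y] = [y,\That q\eta,x] = (\Jh\mu_{-i/2}(q)\Jh \ot 1)\,\Tt[x,\eta,y].$$
Both relations extend from the core to the domain of $\Tt$. Now apply lemma~\ref{polar} to each of them.
\end{proof}

\begin{corollary}\label{fixed}
We have $P = N$, that is, $\Nt^{\alh} = \al(N)$.
\end{corollary}

\begin{proof}
Conjugate \eqref{fix} by $\Jt$. By \eqref{modP}, \eqref{modM} and $\Jt\Nt\Jt = \Nt'$, we find
$$\C \ot P' = \Nt' \cap (M' \ot \C)'.$$
The right hand side contains $\C \ot N'$, because $\Nt \subset B(H) \ot N$. So $N' \subset P'$, and $P = N$.
\end{proof}

From here on, $\te$ is therefore an arbitrary n.s.f.\ weight on $N$.

\begin{corollary}\label{implements}
The unitary $U := \Jt(\Jh \ot \Jte)$ belongs to $M \ot B(K)$. It satisfies $\al(x) = U(1 \ot x)U^*$ for $x \in N$, and
$$U(\Jh \ot \Jte) = \Jt = (\Jh \ot \Jte)U^*.$$
\end{corollary}

\begin{proof}
By \eqref{modM}, $U$ commutes with $M' \ot \C$. By \eqref{modP} it implements $\al$. The last formula holds because $\Jt$ and $\Jh \ot \Jte$ are involutions.
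\end{proof}

\section{The corepresentation identity}\label{sec3}

We come to the main point. The proof consists of writing down \eqref{leftright} for each of the weights $\te$, $\tet_0$ and $\vfih$.

\begin{theorem}\label{corep}
We have $(\de \ot \io)(U) = U_{23}U_{13}$.
\end{theorem}

\begin{proof}
Let $a,b \in \Nfih$ and $x,y \in \Nte$. Put $z = (a \ot 1)\al(x)$, $w = (b \ot 1)\al(y)$ and
$$\zeta = x\Jte\late(y) = \Jte y \Jte\late(x).$$
By corollary~\ref{implements} and \eqref{modP},
\begin{align*}
z\Jt\lat(w) &= (a \ot 1)\al(x)U\bigl(\Jh\lah(b) \ot \Jte\late(y)\bigr) = (a \ot 1)U(\Jh\lah(b) \ot \zeta), \\
\Jt w \Jt\lat(z) &= \Jt(b \ot 1)\Jt\,(\lah(a) \ot \zeta) = U(\Jh b \Jh \ot 1)U^*(\lah(a) \ot \zeta).
\end{align*}
These two vectors are equal, by \eqref{leftright} for $\tet_0$. The vectors $\zeta$ are total in $K$, so that
$$U^*(a \ot 1)U\,(\Jh\lah(b) \ot \zeta) = (\Jh b \Jh \ot 1)\,U^*(\lah(a) \ot \zeta) \qquad\text{for all } \zeta \in K.$$
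Take $a = \lambda(\om)$ with $\om \in \cI$, and pair the second leg with a vector $\zeta' \in K$. Write $\chi = \om_{\zeta,\zeta'}$ and $m = (\io \ot \chi)(U^*)$. Since $m \in M$, we can use \eqref{module}, followed by \eqref{leftright} for $\vfih$:
$$(\io \ot \chi)\bigl(U^*(\lambda(\om) \ot 1)U\bigr)\,\Jh\lah(b) = \Jh b \Jh\,\lah(\lambda(m\om)) = \lambda(m\om)\,\Jh\lah(b).$$
The vectors $\Jh\lah(b)$ are dense in $H$, and $\lambda(m\om) = (\om \ot \io)(W(m \ot 1))$. Hence
$$(\om \ot \io \ot \chi)(U_{23}^*W_{12}U_{23}) = (\om \ot \io \ot \chi)(W_{12}U_{13}^*).$$
As $\cI$ is dense in $M_*$ and $\zeta,\zeta'$ are arbitrary, this means that
\begin{equation}\label{absorb}
U_{23}^*W_{12}U_{23} = W_{12}U_{13}^*.
\end{equation}
Therefore $(\de \ot \io)(U^*) = W_{12}^*U_{23}^*W_{12} = U_{13}^*U_{23}^*$.
\end{proof}

\section{The dual weight and the change of weight}\label{sec4}

Two things remain to be shown: that $\tet_0$ is the dual weight, and that $U$ is canonical.

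For the first we need one more fact about the quantum group $(\Mh,\hat\de)$. Let $\hat\delta$, $\hat\tau$ and $\hat\nu$ be its modular element, scaling group and scaling constant, and put $\sih'_t = \Ad\hat\delta^{it} \circ \sih_t$. By \cite[section 1]{KV2},
$$\hat\de(\hat\delta) = \hat\delta \ot \hat\delta, \quad \hat\de\sih'_t = (\sih'_t \ot \hat\tau_{-t})\hat\de, \quad \vfih\sih'_t = \hat\nu^{t}\vfih, \quad \vfih\hat\tau_t = \hat\nu^{-t}\vfih.$$
So the automorphisms $\kappa_t = \Ad\hat\delta^{-it} \circ \hat\tau_{-t} = \sih_t\sih'_{-t}\hat\tau_{-t}$ of $\Mh$ satisfy
\begin{equation}\label{kappa}
\dehop\sih_t = (\kappa_t \ot \sih_t)\dehop, \qquad \vfih\kappa_t = \vfih.
\end{equation}

\begin{proposition}
We have $\tet_0 = \tet$.
\end{proposition}

\begin{proof}
Since $\Lambda_{\tet}$ extends $\lat$, by (M3) it suffices to show that $\tet$ is $\sit$-invariant. By \eqref{modM} the unitary $D_t = \nabt^{it}(\nabh^{-it} \ot 1)$ lies in $M \ot B(K)$, so $1 \ot D_t$ commutes with $Y_{12}$. For $a \in \Mh$ we have $\sit_t(a \ot 1) = D_t(\sih_t(a) \ot 1)D_t^*$, and \eqref{kappa} gives
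$$\alh(\sit_t(a \ot 1)) = (1 \ot D_t)\bigl(\dehop(\sih_t(a)) \ot 1\bigr)(1 \ot D_t^*) = (\kappa_t \ot \sit_t)\alh(a \ot 1).$$
By \eqref{modP} the equality $\alh\sit_t = (\kappa_t \ot \sit_t)\alh$ also holds on $\al(N)$, hence on all of $\Nt$. Applying $\vfih \ot \io$ yields $E\sit_t = \sit_t E$. Using \eqref{modP} again, we get $\tet\sit_t = \te\,\sigma^\te_t\,\al^{-1}E = \tet$.
\end{proof}

\begin{proposition}
Let $\te_1,\te_2$ be n.s.f.\ weights on $N$, with GNS-spaces $K_1,K_2$ and implementing unitaries $U_1,U_2$. If $u : K_1 \to K_2$ is the canonical unitary between the two standard forms, then $(1 \ot u)U_1 = U_2(1 \ot u)$.
\end{proposition}

\begin{proof}
Consider the balanced weight $\Theta(x) = \te_1(x_{11}) + \te_2(x_{22})$ on $N \ot M_2(\C)$. Let $e_{ij}$ be the matrix units and put $u_{ij} = e_{ij}J_\Theta e_{ij}J_\Theta$. We recall the usual description of its GNS-construction, see \cite[\S 3]{S}. We have $J_\Theta e_{ii}J_\Theta\Lambda_\Theta(y) = \Lambda_\Theta(ye_{ii})$. The range of the projection $u_{ii}$ is identified with $K_i$ through $\Lambda_\Theta(x \ot e_{ii}) = \Lambda_{\te_i}(x)$. Then $J_\Theta$ restricts to $J_{\te_i}$, and $u_{21}$ restricts to $u$.

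Let $\Tt_\Theta$ and $U_\Theta$ be obtained from the action $\al \ot \io$ and the weight $\Theta$. In the notation of lemma~\ref{core},
$$(1 \ot u_{ii})[x,\eta,y] = [xe_{ii},\eta,ye_{ii}] = [x_{1i},\eta,y_{1i}] + [x_{2i},\eta,y_{2i}],$$
where the last two brackets are formed with $\al$ and $\te_i$. By that lemma, $H \ot K_i$ reduces $\Tt_\Theta$, and the restriction is the Tomita operator of $\tet_i$. Taking polar decompositions, we see that $U_\Theta$ restricts to $U_i$.

The action fixes $e_{ij}$, so $U_\Theta$ commutes with $1 \ot e_{ij}$. By the last formula of corollary~\ref{implements} it also commutes with $1 \ot J_\Theta e_{ij}J_\Theta$. So it commutes with $1 \ot u_{21}$, which is the assertion.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Integrable actions and the basic construction}\label{sec5}

Put $N^\al = \{x \in N \mid \al(x) = 1 \ot x\}$ and let $N_2 = \Jte(N^\al)'\Jte$ be the basic construction. The action is called \emph{integrable} when the elements $x$ with $(\psi \ot \io)\al(x^*x)$ bounded are $\sigma$-weakly dense in $N$. We deduce \cite[5.3]{V} from \eqref{absorb}. Vaes uses intertwiners for one implication, and we use them for both. The principle that integrability is detected by intertwiners into the regular representation is familiar from the work of Rieffel \cite{R} and of Buss and Meyer \cite{BM}.

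\begin{theorem}
The action $\al$ is integrable if and only if there is a normal $*$-homomorphism $\rho$ from $\Nt$ onto $N_2$ such that $\rho(\al(x)) = x$ and $\rho(\lambda(\om) \ot 1) = (\om \ot \io)(U^*)$ for all $x \in N$ and $\om \in M_*$.
\end{theorem}

\begin{proof}
Call a set of operators on $K$ \emph{separating} if their kernels intersect in $\{0\}$. Let $\cX$ be the set of bounded $v : K \to H \ot K$ such that
$$vx = (1 \ot x)v \quad (x \in N), \qquad U_{13}^*(1 \ot v)U = W_{12}^*(1 \ot v).$$
We show that each of the two statements holds exactly when $\cX$ is separating.

\medskip\noindent{\bf The existence of $\rho$.}
By \eqref{absorb}, $v \in \cX$ if and only if $w = Uv$ satisfies $\al(x)w = wx$ for $x \in N$ and $W_{12}(1 \ot w) = (1 \ot w)U^*$. If $\rho$ exists, these $w$ are the intertwiners from $\rho$ to the identity representation of $\Nt$. They form a separating set, since a normal representation embeds in a multiple of any faithful normal one.

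Conversely, let $B$ be the von Neumann algebra generated by the operators $\al(x) \oplus x$ and $(\lambda(\om) \ot 1) \oplus (\om \ot \io)(U^*)$. Each $w$ also satisfies $W_{12}^*(1 \ot w) = (1 \ot w)U$, so $zw = wz'$ for all $z \oplus z' \in B$. If $\cX$ is separating, $z = 0$ forces $z' = 0$. Then the first coordinate is an isomorphism of $B$ onto $\Nt$, and we put $\rho(z) = z'$. To find its range, define $\al'(y) = U^*(1 \ot y)U$ for $y \in N'$. By corollary~\ref{implements},
\begin{equation}\label{comm}
\al'(\Jte x \Jte) = (\Jh \ot \Jte)\al(x)(\Jh \ot \Jte) \in M \ot N' \qquad (x \in N).
\end{equation}
So $\rho(\Nt)' = \{y \in N' \mid \al'(y) = 1 \ot y\} = \Jte N^\al \Jte$, and $\rho(\Nt) = N_2$.

\medskip\noindent{\bf Integrability.}
Let $\cL$ be the left ideal of the $y \in N'$ with $(\vfi \ot \io)\al'(y^*y)$ bounded. By \eqref{comm} and (Q2), $\al$ is integrable if and only if $\cL$ is dense in $N'$, that is, if and only if $\cL$ is separating. Fix an orthonormal basis $(f_j)$ of $K$. For $y \in N'$ and $\zeta \in K$ put $c_j(y,\zeta) = (\io \ot \om_{\zeta,f_j})\al'(y)$, so that
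\begin{equation}\label{sum}
\vfi\bigl((\io \ot \om_{\zeta,\zeta})\al'(y^*y)\bigr) = \sum_j \vfi\bigl(c_j(y,\zeta)^*c_j(y,\zeta)\bigr).
\end{equation}

For $y \in \cL$ we can thus define a bounded operator $v_y$ by $v_y\zeta = \sum_j \Lambda(c_j(y,\zeta)) \ot f_j$. Let $b \in \cN_\vfi$ and $\eta \in H$. From \eqref{leftright} for $\vfi$ and the definition of $W$ we get
\begin{align*}
(JbJ \ot 1)v_y\zeta &= \al'(y)(J\Lambda(b) \ot \zeta), \\
(1 \ot JbJ \ot 1)W_{12}^*(\eta \ot v_y\zeta) &= (\de \ot \io)(\al'(y))(\eta \ot J\Lambda(b) \ot \zeta).
\end{align*}
Now $\al'(y) \in M \ot N'$, and $(\de \ot \io)\al'(y) = U_{13}^*\al'(y)_{23}U_{13}$ by theorem~\ref{corep}. So the two formulas show that $v_y \in \cX$. Suppose that $\cL$ is dense and that $v_y\zeta = 0$ for all $y \in \cL$. Letting $y \to 1$ in the first formula gives $\zeta = 0$. Hence $\cX$ is separating.

Conversely, let $v \in \cX$ and $\xi = \Jh\lah(b)$ with $b \in \Nfih$. Put $y = \ell_\xi^* v \in N'$, where $\ell_\xi\zeta = \xi \ot \zeta$. Then $\al'(y) = (1 \ot \ell_\xi^*)W_{12}^*(1 \ot v)$. Writing $v\zeta = \sum_j \eta_j \ot f_j$, we find $c_j(y,\zeta) = (\io \ot \om_{\eta_j,\xi})(W^*)$. By \eqref{leftright},
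$$\om_{\eta_j,\xi}(a^*) = \langle \Jh b^* \Jh\eta_j,\lah(a) \rangle \qquad (a \in \Nfih).$$
So the dual form of (Q1) gives $c_j(y,\zeta) \in \cN_\vfi$ and $\Lambda(c_j(y,\zeta)) = \Jh b^* \Jh\eta_j$. The sum \eqref{sum} is therefore at most $\|b\|^2\|v\zeta\|^2$, and $y \in \cL$. The vectors $\xi$ are dense in $H$, so $\cL$ is separating whenever $\cX$ is.
\end{proof}

\section{Appendix}

The lemma below belongs to general modular theory. It is a form of the principle that a one-parameter group is determined by its analytic generator, compare \cite[4.3 and 4.4]{H2} and the proof of \cite[3.12]{V}. We include the standard periodicity argument.

\begin{lemma}\label{polar}
Let $T_0 = J_0\nabla_0^{1/2}$ be a Tomita operator in a Hilbert space $L$, and let $\mu$ be a $\sigma$-weakly continuous one-parameter automorphism group of a von Neumann algebra $A$. Let $\pi,\pi' : A \to B(L)$ be normal $*$-homomorphisms, with $\pi$ linear and $\pi'$ antilinear. Suppose that
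$$\pi'(\mu_{-i/2}(q))\,T_0 \subset T_0\,\pi(q)$$
for every $q \in A$ that is entire for $\mu$. Then, for all $q \in A$ and $t \in \R$,
$$J_0\pi(q)J_0 = \pi'(q), \qquad \nabla_0^{it}\pi(q)\nabla_0^{-it} = \pi(\mu_t(q)).$$
\end{lemma}

\begin{proof}
By density it suffices to consider entire $q$. Apply the hypothesis to $\mu_{-i}(q)^*$ and take adjoints. This gives $\pi(\mu_{-i}(q))T_0^* \subset T_0^*\pi'(\mu_{-i/2}(q))$. Since $\nabla_0 = T_0^*T_0$, it follows that
\begin{equation}\label{period}
\pi(\mu_{-i}(q))\,\nabla_0 \subset \nabla_0\,\pi(q).
\end{equation}
Let $\xi,\eta$ lie in the spectral subspace of $\nabla_0$ for some interval $[1/n,n]$. The function
$$f(z) = \langle \pi(\mu_z(q))\nabla_0^{iz}\xi,\nabla_0^{i\bar z}\eta \rangle$$
is entire and bounded on horizontal strips of finite width. By \eqref{period}, applied to $\mu_z(q)$, we have $f(z-i) = f(z)$. So $f$ is constant, by Liouville's theorem. The equality $f(t) = f(0)$ gives the second formula. The equality $f(-i/2) = f(0)$, together with the hypothesis, gives
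$$\pi(\mu_{-i/2}(q))\nabla_0^{1/2}\xi = \nabla_0^{1/2}\pi(q)\xi = J_0\pi'(\mu_{-i/2}(q))J_0\,\nabla_0^{1/2}\xi.$$
Replacing $q$ by $\mu_{i/2}(q)$, we obtain the first formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A.~Buss and R.~Meyer, Square-integrable coactions of locally compact quantum groups. arXiv:0805.1488.

\bibitem{DSV} M.~Daws, A.~Skalski and A.~Viselter, Around property (T) for quantum groups. arXiv:1605.02800.

\bibitem{E} M.~Enock, The unitary implementation of a measured quantum groupoid action. arXiv:0808.4049.

\bibitem{ES} M.~Enock and J.-M.~Schwartz, Produit crois\'e d'une alg\`ebre de von Neumann par une alg\`ebre de Kac, II. \emph{Publ. RIMS} {\bf 16} (1980), 189--232.

\bibitem{H1} U.~Haagerup, The standard form of von Neumann algebras. \emph{Math. Scand.} {\bf 37} (1975), 271--283.

\bibitem{H2} U.~Haagerup, Operator valued weights in von Neumann algebras, I. \emph{J. Funct. Anal.} {\bf 32} (1979), 175--206.

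\bibitem{Kr} J.~Krajczok, Actions of quantum groups: the standard implementation and relatively invariant weights. arXiv:2611.21776.

\bibitem{KV1} J.~Kustermans and S.~Vaes, Locally compact quantum groups. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 33} (2000), 837--934.

\bibitem{KV2} J.~Kustermans and S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting. \emph{Math. Scand.} {\bf 92} (2003), 68--92.

\bibitem{PT} G.K.~Pedersen and M.~Takesaki, The Radon--Nikodym theorem for von Neumann algebras. \emph{Acta Math.} {\bf 130} (1973), 53--87.

\bibitem{R} M.A.~Rieffel, Integrable and proper actions on C$^*$-algebras, and square-integrable representations of groups. arXiv:math/9809098.

\bibitem{S} \c{S}.~Str\u{a}til\u{a}, \emph{Modular Theory in Operator Algebras.} Abacus Press, Tunbridge Wells, 1981.

\bibitem{T} M.~Takesaki, \emph{Theory of Operator Algebras II.} Springer, Berlin, 2003.

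\bibitem{V} S.~Vaes, The unitary implementation of a locally compact quantum group action. \emph{J. Funct. Anal.} {\bf 180} (2001), 426--480. arXiv:math/0005262.

\end{thebibliography}

\end{document}
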